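# The Itai–Zehavi conjecture for random regular and pseudorandom graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Itai and Zehavi conjectured that every $k$-connected graph has $k$ independent spanning trees at any prescribed root. We prove this for the random $d$-regular graph, for every $3\le d\le n-4$, and for spectral expanders with small codegrees. We also show that every $(n,d,\lambda)$-graph with $d\le n/2$ has $d-O(\lambda^2/d)$ independent spanning trees, which is optimal up to the implied constant. The proofs develop the push–pull multicast scheme of Swamy, Bhashyam, Sundaresan and Viswanath.

## 1. Introduction

Spanning trees rooted at $r$ are *independent* (ISTs) if, for every $v\ne r$, their $v$–$r$ paths are distinct and internally vertex-disjoint. In 1989 Zehavi and Itai [2] conjectured that every $k$-connected graph has $k$ ISTs at every root. This is known for $k\le4$ [2–5]. The best general bound is $\Omega(k/\log^2 n)$ [6].

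Draganić and Krivelevich [7] asked for a proof for random graphs, including the uniformly random $d$-regular graph $G_{n,d}$. Recall that an *$(n,d,\lambda)$-graph* is a $d$-regular graph on $n$ vertices whose nontrivial eigenvalues have absolute value at most $\lambda$. The best previous results are as follows.

* Hollom, Lichev, Mond, Portier and Wang [8] found $\lfloor d/4\rfloor$ ISTs in $G_{n,d}$ at most roots, and $(1-o(1))d$ ISTs at all roots when $d\gg\log n$.
* Draganić, Frankston, Krivelevich, Pokrovskiy and Yepremyan [9] proved the conjecture for $G(n,p)$ with $C\log n/n\le p\le0.99$. They found $(1-\varepsilon)d$ ISTs in $G_{n,d}$ for $d\ge d_0(\varepsilon)$, and in $(n,d,\lambda)$-graphs with $d/\lambda\gg\log d$ and $d=o(n/\log^2n)$.

The exact problem for regular graphs has no slack: every vertex other than the root must use each of its neighbours as a parent. We solve it. Below, whp means with probability tending to 1.

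**Theorem A.** *Let $3\le d=d(n)\le n-4$, with $dn$ even. Whp $G_{n,d}$ has $d$ ISTs at every root.*

**Theorem B.** *There is an absolute constant $c>0$ with the following property. Every $(n,d,\lambda)$-graph with $\lambda\le cd$, in which any two vertices have at most $cd$ common neighbours, has $d$ ISTs at every root.*

**Theorem C.** *There is an absolute constant $C$ such that every $(n,d,\lambda)$-graph with $d\le n/2$ has at least $d-C\lambda^2/d$ ISTs at every root.*

Krivelevich and Sudakov [10, §4] showed that such graphs have connectivity at least $d-36\lambda^2/d$, and that the order of the error term is best possible. So Theorem C is optimal up to $C$, and the codegree hypothesis in Theorem B cannot be dropped. The conjecture for arbitrary graphs remains open.

**Method.** In the scheme of [1], which builds on [11], the source *pushes* different bits to different owners, who push them to their neighbours. Each vertex then *pulls* its missing bits using a matching between those bits and its neighbours. The constructions in [8, 9] also use connected cores and one matching step. In these matching steps a vertex pulls only from neighbours that received a push.

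We let each vertex choose a *random* matching, whether or not its neighbours have the bits. Each request then performs a random walk until it meets the pushed region. We prove that these absorbed walks decay in operator norm. The local lemma then removes all cycles and collisions without wasting an edge.

**Notation.** $N(v)$ and $N[v]$ are the open and closed neighbourhoods, and $\Gamma(S)$ is the set of vertices with a neighbour in $S$. $P$ is the adjacency matrix divided by $d$. Vectors are rows, matrix inequalities are entrywise, and $\|\cdot\|$ is the $\ell^2$ operator norm. We use the standard bounds [10]
$$\Big|e(S,S')-\tfrac dn|S||S'|\Big|\le\lambda\sqrt{|S||S'|},\qquad \sum_v\Big(|N(v)\cap S|-\tfrac dn|S|\Big)^2\le\lambda^2|S|, \tag{1}$$
and $\lambda^2\ge d/2$ for $d\le n/2$.

## 2. The push–pull framework

Fix a root $r$. *Cores* are disjoint ordered sets $K_1,\dots,K_k\subseteq V\setminus\{r\}$ such that the first vertex $t_i$ of $K_i$ is adjacent to $r$, and every other vertex of $K_i$ has an earlier neighbour in $K_i$. Put
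$$K=\bigcup_iK_i,\qquad T=\{t_1,\dots,t_k\},\qquad A_i=(K_i\cup\Gamma(K_i))\setminus\{r\}.$$
We define parents $p_i(v)$ for $v\neq r$, and say that the arc $v\to p_i(v)$ has *colour* $i$.

* **Push.** Set $p_i(t_i)=r$. For every other $v\in A_i$, let $p_i(v)$ be the earliest neighbour of $v$ in $K_i$.
* **Pull.** Each $v$ chooses an injection $i\mapsto p_i(v)$ from $J(v)=\{i:v\notin A_i\}$ to its neighbours other than $r$ and its pushed parents.

A *pull path* is a directed path of pulled arcs of one colour. There are three obstructions.

* A *hazard* is a pair of pulled arcs $v\to u\to x$ of one colour with $x\in K$ (possibly $x=v$).
* A *circuit* is a directed cycle of pulled arcs of one colour (possibly of length 2).
* A *collision* is a pair of pull paths of different colours that share their first vertex (the *source*), their last vertex, and nothing else.

**Lemma 1.** *If there is no obstruction, the parents define $k$ ISTs.*

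*Proof.* With no circuits, the colour-$i$ walk from $v$ follows a pull path to $A_i$ and then descends through $K_i$ to $r$. So each colour forms a spanning tree, and the paths from $v$ start with different edges.

Suppose the paths of colours $i\ne j$ from $v$ share an internal vertex $w$. It is not on both pull paths, as there is no collision. The cores are disjoint, so we may assume that $w$ lies on the pull path of colour $i$ and on the descent through $K_j$. As there is no hazard, $w=p_i(v)$. Thus $v\in A_j$, and $w$ is a neighbour of $v$ in $K_j$ other than $p_j(v)$. But the descent from $v$ visits only $p_j(v)$, earlier vertices of $K_j$, and $r$. This is a contradiction. ∎

We use the lopsided local lemma [12] in the following form. It follows from the usual statement because $\prod(1-x_E)\ge1-\sum x_E$.

**Lemma 2.** *Give each event $E$ in a finite family a nonempty set of resources and a weight $x_E\ge0$. Let the load $\Lambda(\omega)$ be the total weight of the events using resource $\omega$. Assume that $\Pr(E\mid\text{no event of }\mathcal S)\le\Pr(E)$ whenever no event of $\mathcal S$ shares a resource with $E$. If all loads are below 1 and*
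$$\Pr(E)\le x_E\prod_{\omega\text{ used by }E}(1-\Lambda(\omega))\quad\text{for every }E,$$
*then with positive probability no event occurs.*

**Lemma 3.** *Let $N$ be a nonnegative $n\times n$ matrix, and let $0<a<1\le b$ and $0\le\xi\le a/(8b)$. Suppose that for all $\mu\ge0$,*
$$\|\mu N\|_1\le(1-a)\|\mu\|_1+\xi\sqrt n\|\mu\|_2,\qquad \sqrt n\|\mu N\|_2\le b\|\mu\|_1+\xi\sqrt n\|\mu\|_2 .$$
*Then $\|N^j\|\le(3b/a)(1-a/2)^j$ for all $j$.*

*Proof.* Put $\theta=a/(2b)$ and $\Phi(\mu)=\|\mu\|_1+\theta\sqrt n\|\mu\|_2$. The hypotheses give $\Phi(\mu N)\le(1-a/2)\Phi(\mu)$. Also $\theta\sqrt n\|\mu\|_2\le\Phi(\mu)\le(1+\theta)\sqrt n\|\mu\|_2$. The norm of a nonnegative matrix is attained on a nonnegative vector, so the claim follows. ∎

## 3. Sparse spectral expanders

**Proposition 4.** *There are absolute constants $M,\varepsilon>0$ with the following property. Let $G$ be an $(n,d,\lambda)$-graph with $d\le\varepsilon n$ and $\lambda\le\varepsilon d$. Call two distinct vertices close if they have more than $\sqrt\varepsilon d$ common neighbours, and let $\tau$ be the maximum number of vertices close to one vertex. Then $G$ has $k=d-M\tau$ ISTs at every root.*

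Set
$$\alpha=10^{-6},\quad\gamma=\alpha/200,\quad\rho=1-\gamma/4,\quad\beta=\gamma/16,\quad z=(1-\beta)^{-2},$$
so that $z\rho<1$. We take a large integer $M$, and then a small $\varepsilon$. Note that $d\ge1/(2\varepsilon^2)$ is large. By (1) with $S=N(v)$,
$$\tau\le4\lambda^2/(\varepsilon d)\le4\varepsilon d. \tag{2}$$
Let $X$ be the set of vertices close to $r$. Call the vertices outside $X\cup\{r\}$ *ordinary*.

### 3.1 Cores

Place each vertex outside $N[r]\cup X$ independently in one of seven zones. Use $R_1,R_2$ with probability $2\alpha$ each, and $O_1,O_2,O_3,U_1,U_2$ with probability $(1-4\alpha)/5$ each.

An ordinary vertex has at most $2\sqrt\varepsilon d$ neighbours in $N[r]\cup X$. By Chernoff's bound and the symmetric local lemma (dependency at most $d^2$), we can fix the zones so that every ordinary vertex has

* between $\alpha d$ and $3\alpha d$ neighbours in each of $R_1,R_2$;
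* between $0.19d$ and $0.21d$ neighbours in each other zone.

In particular $|R_1|\ge\alpha n/2$. Choose $T\subseteq N(r)\setminus X$ of size $k$.

**Lemma 5.** *There are $k$ cores in $T\cup R_1\cup R_2$, whose first vertices form $T$, such that $|A_i\cap O_a|\ge\gamma n$ for all $i$ and $a$.*

*Proof.* We first build disjoint connected sets $B_1,\dots,B_k\subseteq R_1$, one at a time, each of size $\lceil6\gamma n/d\rceil\le7\gamma n/d$. At least $\alpha n/3$ vertices of $R_1$ are always unused. By (1) they induce average degree at least $\alpha d/4$, so some subset $W$ of them induces minimum degree at least $\alpha d/8$.

Grow a connected set $B\subseteq W$ from one vertex, maintaining
$$|\Gamma(B)\cap W|\ge\alpha d|B|/16,\qquad|\Gamma(B)\cap O_a|\ge d|B|/6\quad(a=1,2,3).$$
Let $D=\Gamma(B)\cap W$. Since $|\Gamma(B)|\le d|B|\le\min(7\gamma n,16|D|/\alpha)$, (1) gives
$$e(D,\Gamma(B))\le(7\gamma+4\varepsilon/\sqrt\alpha)\,d|D|<\alpha d|D|/16 .$$
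So some $x\in D$ has fewer than $\alpha d/16$ neighbours in $\Gamma(B)$. Then $x\notin B$, and adding $x$ preserves the invariants.

Let $S$ contain one vertex of each $B_i$. We claim that $G[T\cup R_2\cup S]$ has $k$ disjoint $T$–$S$ paths. Otherwise, by Menger's theorem, some set $Z$ with $|Z|<k$ separates $T$ from $S$. After deleting $Z$, no edge joins the vertices reachable from $T$ to those reachable from $S$. By (1), one of these two nonempty sets, say $Y$, has at most $\varepsilon n$ vertices. By symmetry, let it be the one reachable from $T$.

Put $Y'=\Gamma(Y)\cap R_2$. Then $e(Y,Y')\ge\alpha d|Y|$, so (1) forces $|Y'|>|Y|$. But $Y\cup Z$ contains the disjoint sets $T$ and $Y'$. Hence $|Z|>k$, a contradiction.

Each core is one of these paths together with the set $B_i$ that it reaches. ∎

### 3.2 Random pulls

Let $F(v)$ consist of the neighbours of $v$ that are ordinary, are not close to $v$, and are not pushed parents of $v$. Then
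$$|F(v)|\ge|J(v)|+(M-3)\tau. \tag{3}$$
This also holds when $\tau=0$, because then $r$ is a pushed parent of each of its neighbours.

Split $[k]$ into groups $I_1,I_2,I_3$ as equally as possible, and put $J_a(v)=J(v)\cap I_a$. An ordinary vertex $v$ has at most $7\alpha d$ neighbours in $K$, so $0.33d\le|J_a(v)|\le0.34d$. Let $\pi(v)=3$ on $K$, let $\pi(v)=2$ on $O_1\cup U_1$, and let $\pi(v)=1$ elsewhere. For ordinary $v$, partition $F(v)$ into three blocks as follows.

1. Put $F(v)\cap K$ in $F_{\pi(v)}(v)$, and put $F(v)\cap O_a$ in $F_a(v)$ for each $a$.
2. For $a=1,2$, add vertices of $F(v)\cap U_a$ to $F_a(v)$ until $|F_a(v)|=|J_a(v)|$.
3. Put the rest in $F_3(v)$.

The degree bounds make step 2 possible, and (3) gives $|F_3(v)|\ge|J_3(v)|$.

Choose independent uniform injections $J_a(v)\to F_a(v)$ for ordinary $v$, and $J(v)\to F(v)$ for $v\in X$.

A *cell* $c=(v,i,u)$, *based at* $v$, is a possible choice $p_i(v)=u$. Write $q(c)$ for its probability. Its two resources are the pair $(v,i)$ and the arc $v\to u$. The cells using any one resource have total probability at most 1.

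Let $Q_i(v,u)=q(v,i,u)$ for cells based at ordinary vertices, with all other entries zero. Then $Q_i\le4P$.

**Lemma 6.** *$\|Q_i^j\|\le C_0\rho^j$ for all $j$, where $C_0=200/\gamma$.*

*Proof.* Let $N$ be obtained from $Q_i$ by keeping only the columns of ordinary vertices outside $A_i$ and setting the others to zero. Then $Q_i^j=N^{j-1}Q_i$ for $j\ge1$. It suffices to check Lemma 3 for $\mu\ge0$ supported on these vertices.

Let $i\in I_a$. For $v$ in the support, every neighbour $u\in O_a$ not close to $v$ has $Q_i(v,u)\ge1/d$. So the mass of $\mu Q_i$ on $A_i\cap O_a$ is at least
$$(\mu P)(A_i\cap O_a)-\tfrac\tau d\|\mu\|_1\ge(\gamma-4\varepsilon)\|\mu\|_1-\varepsilon\sqrt n\|\mu\|_2 .$$
This mass is absent from $\mu N$. Also $N\le4P$ gives $\sqrt n\|\mu N\|_2\le4\|\mu\|_1+4\varepsilon\sqrt n\|\mu\|_2$. Apply Lemma 3 with parameters $\gamma/2$, $4$ and $4\varepsilon$, and use $\|Q_i\|\le4$. ∎

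### 3.3 Avoiding the obstructions

The bad events are the following sets of cells:

* all hazards;
* all circuits avoiding $K$;
* all collisions in which only the first two vertices of each path may lie in $K$.

Every other obstruction contains a hazard. Only ordinary vertices receive pulled arcs, so each bad event has at most four cells based in $K\cup X$. Two cells of an event share a base only at the source of a collision, so $\Pr(E)\le2\prod_{c\in E}q(c)$.

The correlation hypothesis of Lemma 2 holds by the standard argument for injections [12, 13]. Let $E'$ be any possible assignment of values to the pairs $(v,i)$ of $E$. In each block, take a permutation of the targets that carries the values of $E$ to those of $E'$ and fixes the targets used by neither. Composition maps the outcomes satisfying $E$ bijectively to those satisfying $E'$. Every cell it creates shares a resource with $E$. Hence $\Pr(\text{no event of }\mathcal S\mid E)\le\Pr(\text{no event of }\mathcal S\mid E')$. Averaging over $E'$ gives the hypothesis.

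Put $x_E=2^8z^{|E|}\Pr(E)$. It suffices to show that the loads are at most $1/2$ for resources based in $K\cup X$, and at most $\beta$ elsewhere. For this it suffices to prove the same bounds for
$$w(c)=q(c)^{-1}\sum_{E\ni c}x_E .$$
Fix a cell $c=(x,i,y)$.

**Hazards.** In a hazard $v\to u\to u'$ the colour belongs to $I_{\pi(u)}$. If $v$ is ordinary, then $u\in F_{\pi(u)}(v)$. By the construction of the blocks this forces $u\in K$, and then $\pi(v)=3$. So either $v\in X$ or $u,v\in K$.

An ordinary vertex has at most $7\alpha d$ neighbours in $K$, and $\sum_{v\in X}1/|F(v)|\le1/(M-3)$ by (3). Thus hazards contribute at most $2^9(56\alpha+1/(M-3))$ to $w(c)$ if $x\in K\cup X$, and at most $2^9/(M-3)$ otherwise.

**A product estimate.** Let $\Pi$ be a product of $\ell-1\ge2$ nonnegative matrices, each at most $4P$. Suppose that deleting its first and last factors leaves a product of at most three powers of the matrices $Q_j$ or their transposes. Then
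$$\Pi(y,x)\le m_\ell/d,\qquad m_\ell:=\min\{4^\ell\sqrt\varepsilon,\;16C_0^3\rho^{\ell-3}\}. \tag{4}$$
For the first bound, $P^2(y,x)\le\sqrt\varepsilon/d$ because $x$ and $y$ are not close, and $P^j(y,x)\le1/n+\varepsilon^{j-2}/d\le\sqrt\varepsilon/d$ for $j\ge3$. For the second, the rows and columns of the end factors have $\ell^2$ norm at most $4/\sqrt d$, and Lemma 6 bounds the remaining product.

**Circuits.** The circuits of length $\ell$ through $c$ have total probability at most $q(c)Q_i^{\ell-1}(y,x)$. This is at most $4q(c)/d$ for $\ell=2$, and at most $q(c)m_\ell$ for $\ell\ge3$.

**Collisions.** Suppose there are $a$ cells before $c$ and $b$ cells after $c$ on its path, and $e\ge1$ cells on the other path, of colour $j$. Then $\ell=a+b+e+1\ge3$, and there are at most $\ell^2$ such shapes $(a,b,e)$ for each $\ell$.

For ordinary sources, the total probability of one shape is at most
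$$2q(c)\sum_j\big(Q_i^b(Q_j^{\top})^eQ_i^a\big)(y,x)\le2q(c)m_\ell .$$
The same bound holds if the source is $x\in X$. In that case $a=0$, the last factor $Q_j^\top$ is replaced by $(d/|F(x)|)P$, and there are at most $|F(x)|$ choices of $j$.

It remains to treat sources $v\in X$ with $a\ge1$. Let $f_v$ be the indicator vector of $F(v)$. If $\Pi$ is a product of $h\ge0$ factors forming at most two powers of the $Q_j$ or their transposes, then every entry of $f_v\Pi$ is at most $C_1\rho^h$, where $C_1=8C_0^2$. For $h\geq1$ this follows by separating the last factor and using $\|f_v\|_2\le\sqrt d$. So one shape has total probability at most
$$2q(c)\sum_{v\in X}\frac{(f_vQ_i^{a-1})(x)}{|F(v)|^2}\sum_{j\in J(v)}\big(f_vQ_j^{e-1}(Q_i^\top)^b\big)(y)\le\frac{2q(c)C_1^2\rho^{\ell-3}}{M-3}.$$

Altogether, circuits and collisions contribute to $w(c)$ at most
$$2^8\Big(\frac{4z^2}d+3\sum_{\ell\ge3}\ell^2z^\ell m_\ell+\frac{2C_1^2}{M-3}\sum_{\ell\ge3}\ell^2z^\ell\rho^{\ell-3}\Big).$$
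Since $z\rho<1$, the last term tends to 0 as $M\to\infty$. The other two tend to 0 as $\varepsilon\to0$, by dominated convergence. Since $2^9\cdot56\alpha<0.03$, the required bounds on $w(c)$ hold. Lemmas 2 and 1 prove Proposition 4. ∎

**Proof of Theorem B.** Take $c=\varepsilon/2$. Counting paths of length two gives $d-1\le c(n-1)$, and $1\le\lambda\le cd$. Hence $d\le\varepsilon n$. Proposition 4 applies with $\tau=0$. ∎

## 4. Proof of Theorem C

First let $d\le\varepsilon n$. If $\lambda\le\varepsilon d$, use Proposition 4 and (2). Otherwise the statement is vacuous for $C\ge\varepsilon^{-2}$.

Now let $\varepsilon n<d\le n/2$. Put $h=\lambda^2/d\ge1/2$ and $k=d-\lceil C'h\rceil$, where $C'$ is a large constant. We may assume $k>0$. The constants in $O(\cdot)$ below do not depend on $C'$. By (1):

$(*)$ If $|S|=\Omega(d)$, all but $O(h)$ vertices have at least $\varepsilon|S|/2$ neighbours in $S$.

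Also by (1), at most $16h$ vertices have more than $3d/4$ neighbours in $N(r)$. Choose $T\subseteq N(r)$ of size $k$ avoiding them. Use singleton cores, indexed by $T$. For $v\ne r$ put $S_v=N(v)\setminus(T\cup\{r\})$. Then $|S_v|\ge|J(v)|+C'h-1$, and $|S_t|\ge d/5$ for $t\in T$.

Let $\delta=\varepsilon^2/100$. We use three definitions.

* A vertex $v$ is *small* if $|S_v|<\varepsilon d/50$.
* A pair $(v,t)$ with $t\in J(v)$ is *weak* if $v$ is small or $|S_v\cap S_t|<\delta d$.
* A vertex $u$ is *$t$-good* if $|S_u\cap S_t|\ge\varepsilon d/10$.

By $(*)$, a vertex that is not small lies in $O(h)$ weak pairs. Also, all but $O(h)$ vertices are $t$-good. A $t$-good vertex is not small and forms no weak pair with $t$, so each colour $t$ lies in $O(h)$ weak pairs.

Process the weak pairs in turn. Let $Z_v$ be the set of internal vertices outside $T$ on the paths from $v$ fixed so far. For a pair $(v,t)$, choose a $t$-good *helper* $u\in S_v\setminus Z_v$ that has not yet helped with $t$ and has helped fewer than $\delta d/4$ times. Set $p_t(v)=u$. If $u$ is not adjacent to $t$, choose $p_t(u)\in S_u\cap S_t$ outside $Z_v\cup Z_u$, and also outside $S_v$ if $v$ is small.

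These choices are possible. If $v$ is not small, then $|Z_v|\le\delta d/4+O(h)\le\delta d/2$. If $v$ is small, then $|Z_v|\le\varepsilon d/25$ and $|Z_v\cap S_v|\le|J(v)|$. Hence $|S_v\setminus Z_v|\ge\min(\delta d,C'h-1)$, while the conditions on the helper exclude only $O(h)$ vertices. Fewer than $\varepsilon d/10$ candidates for $p_t(u)$ are excluded.

All colours at small vertices are now assigned. For any other $v$, let $J'$ be its unassigned colours and put $S'=S_v\setminus Z_v$. Only weak pairs add two vertices to $Z_v$, so $|S'|\ge|J'|+C'h-O(h)$.

Every $t\in J'$ has at least $\delta d/2$ neighbours in $S'$. By $(*)$, a subset of $J'$ with more than $\delta d/2$ elements is adjacent to all but $O(h)$ vertices of $S'$. So Hall's theorem matches $J'$ into $S'$, and $v$ pulls along this matching. All paths from each vertex are then internally disjoint. ∎

## 5. Random regular graphs of fixed degree

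For $d=3,4$, Theorem A follows from [2, 4, 5], since $G_{n,d}$ is whp $d$-connected [14]. Fix $d\ge5$ and put $m=\lfloor d/2\rfloor\ge2$. Whp $G=G_{n,d}$ has the following properties.

**(G1)** $G$ is the edge-disjoint union of a $2m$-regular graph $G_0$ and a graph $G_1$ that is empty or a perfect matching. Each of $G$ and $G_0$ has $\lambda\le2\sqrt{D-1}+o(1)$, where $D$ is its degree.

**(G2)** For each fixed $\ell$, no subgraph on at most $\ell$ vertices has more edges than vertices, and there are $o(n)$ cycles of length at most $\ell$.

Property (G1) combines Friedman's theorem [15] with the contiguity, for odd $d$, of $G_{n,d}$ to the edge-disjoint union of $G_{n,d-1}$ and a random perfect matching [14]. Property (G2) is a standard first-moment bound [14].

We will choose constants in the order $t,s,\delta,L$, with $s=10t+100$ and $L\ge2s$.

### 5.1 Cores with tree-like surroundings

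The *depth* of a vertex is its distance from $K\cup\{r\}$.

**Lemma 7.** *Fix $s$, and fix a sufficiently small $\delta>0$. Whp every root has $d$ cores such that:*

* *$\delta n\le|K_i|\le3\delta n$, and $K_i$ induces a tree rooted at $t_i$ with at most two children per vertex;*
* *the vertices of depth at most $s$ induce a graph with at most one cycle, and such a cycle meets $K$ only in $T$.*

*Proof.* The configuration model is simple with probability bounded below. So it suffices to bound the probability that it is simple and fails for a given $r$ by $o(1/n)$.

Explore by breadth-first search from $r$ to a large constant level $R$. With probability $1-O(n^{-2})$ we find at most one non-tree edge $e$. Each neighbour $t_i$ of $r$ has two children whose subtrees contain no end of $e$. Through these children, start $K_i$ as a complete binary tree ending at level $R-s-1$.

A *tip* is a core leaf whose revealed descendants form a complete $(d-1)$-ary tree of height $s+1$, with all further half-edges unpaired. In a *step*, take a tip, choose two of its children, and pair the at most $c=d^{s+2}$ unpaired half-edges below them. If these reach distinct new vertices, add the two children to the core, where they become tips. Otherwise the step *fails*, and we discard this tip and every tip whose subtree was hit. A failure discards at most $c+1$ tips.

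Run $\lceil\delta n\rceil$ rounds, each with one step per core. In the first $j$ rounds, each step fails with conditional probability $O(j/n)$. So the probability that, for some $j$, the first $j$ rounds contain at least $3+j/(10c)$ failures is at most
$$\sum_{j\le\lceil\delta n\rceil}\big(O(j/n)\big)^{3+j/(10c)}=o(1/n)$$
for small $\delta$. Otherwise, for large $R$, no core runs out of tips, and the sizes are as claimed.

When a non-tree edge other than $e$ is revealed, its ends have tree distance more than $s$ from $K$. Afterwards they lie below no tip, so this remains true. Vertices with unpaired half-edges also have tree distance more than $s$. The edge $e$ does not shorten distances to $K$, since the levels of its ends differ by at most one. This proves the second property. ∎

Order each core by distance from $t_i$. No vertex outside $K_i$ has two neighbours in $K_i$. Hence the only arcs into $K$ available for pulling go from a core vertex to its children.

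### 5.2 Fixing the pulls near the cores and on short cycles

Call a cycle *short* if its length is at most $2L$. Let $Z$ consist of the following vertices, with $r$ omitted.

* All vertices of depth at most 1.
* For each short cycle with a vertex of depth at least 20, a *patch*. This consists of five consecutive vertices centred at that vertex, or of the whole cycle if its length is at most 6.
* The cycle $C^\circ$ lying at depth less than 20, if there is one, together with a shortest path from it to $K$. These have at most 100 vertices.

By Lemma 7 and (G2), each vertex outside $Z\cup\{r\}$ has at most one neighbour in $Z$, and each vertex of $Z\setminus K$ has at most three.

**Lemma 8.** *The pulls at the vertices of $Z$ can be fixed so that:*

1. *no edge inside $Z$ has the same colour in both directions;*
2. *no hazard can occur;*
3. *every short cycle avoiding $r$ has three vertices in $Z$ through which no pull path can continue along the cycle.*

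*Proof.* First colour the non-pushed arcs along the patches, and along $C^\circ$ if $r\notin C^\circ$. Require different colours on arcs with the same tail and on consecutive arcs, including opposite ones. Each arc is constrained by at most four others.

Among the vertices involved, only vertices of $C^\circ$ can have pushed arcs. By Lemma 7 these pushed arcs all have one colour $i$, and their tails are the tails of at most four arcs that we are colouring. Give these arcs distinct colours other than $i$, and then continue greedily, using $d\ge5$. This gives (3), at the interior vertices of a patch or at all vertices of a wholly included cycle.

Next colour the other arcs inside $Z\setminus K$ greedily. Each must avoid at most two colours at its tail and the colour of its reverse.

Then go down each core. Give the arcs from a vertex to its children distinct colours, unused at that vertex and different from the colour of the arc from its parent. This gives (2).

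Complete the bijections at the vertices of $Z$ arbitrarily. On an edge meeting $K$, one direction is pushed and the other cannot have the same colour. So (1) holds. ∎

### 5.3 Random pulls

Fix an Eulerian orientation of $G_0$. Arcs against this orientation have *type 2*. All other arcs, including both directions of each edge of $G_1$, have *type 1*. Give $m$ colours type 2 and the other $d-m$ colours type 1.

Each edge of $G_1$ with both ends outside $Z\cup\{r\}$ is a *site*. Every remaining vertex other than $r$ is a site by itself.

Each site outside $Z$ independently chooses its pulls uniformly, subject to two conditions. Colours must go to arcs of their own type. No edge inside the site, or from the site to $Z$, may have the same colour in both directions.

Such a choice exists. Choosing vertex by vertex, we must avoid one colour on each of at most two arcs. If both arcs have the same type, it is type 1 and there are at least three colours of that type. All remaining edges have different types in their two directions. So no edge is ever monochromatic in both directions.

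Let $Q_i(x,y)$ be the probability that the pull path of colour $i$ from $x$ leaves the site of $x$ by an arc with head $y$. The rows indexed by $A_i\cup\{r\}$ are zero, and the other rows sum to 1. Positive entries are bounded below in terms of $d$, and $Q_i\le d^2(P+P^2)$.

Call a vertex *regular* if its site lies outside $Z$ and has no neighbour in $Z$.

**Lemma 9.** *For suitable $t$ and $\delta$, there are $C_*$ and $\rho_*<1$, independent of $L$, such that $\|Q_i^j\|\le C_*\rho_*^j$ for all $i,j$, once $n$ is large in terms of $L$.*

*Proof.* Write $Q=Q_i$, and let $\mu\ge0$. Constants $C$ depend only on $d$, and constants $C_j$ only on $d$ and $j$.

**Step 1: mass spreads out.** In a $D$-regular graph, let $B_j$ be the matrix counting non-backtracking walks of length $j$. It is a polynomial in the adjacency matrix, of absolute value at most $2(j+1)(D-1)^{j/2}$ on $[-2\sqrt{D-1},2\sqrt{D-1}]$; see [19]. So for fixed $j$, both graphs in (G1) satisfy
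$$\|\mu B_j\|_2\le D^j\|\mu\|_1/\sqrt n+3(j+1)(D-1)^{j/2}\|\mu\|_2 .$$

Let $\bar Q$ be defined like $Q$, but with no root and with $Z=\emptyset$. It agrees with $Q$ on the regular rows. If $d$ is even or $i$ has type 2, then $\bar Q^j\le m^{-j}B_j(G_0)$. Otherwise, counting the number $a$ of edges of $G_1$ used,
$$\bar Q^j\le\sum_{a=0}^j(m+1)^{-j}m^{-a}B_{j+a}(G).$$
We have $\sqrt{2m-1}/m<0.87$, $\sqrt{2m}/(m+1)\le2/3$ and $\sqrt{2m}/m\le1$. So in both cases
$$\|\mu\bar Q^j\|_2\le C_j\|\mu\|_1/\sqrt n+C(0.9)^j\|\mu\|_2 . \tag{5}$$

A $t$-step trajectory of $Q$ traces a non-backtracking walk of length at most $2t$. By Lemma 8 this walk is a path, and only its first two vertices can lie in $K$. Each of its other irregular vertices is within distance 2 of $Z\setminus K$ in $G-K$. A ball of radius $s/2$ in $G-K$ contains at most two vertices of depth 1, by Lemma 7, and meets at most one patch, by (G2). Hence the trajectory visits at most $b=b(d)$ irregular vertices.

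Thus $Q^t$ is at most a sum of at most $(t+1)^b$ products. Each product has at most $b$ factors $d^2(P+P^2)$, and its other factors are $\bar Q$. By (5),
$$\|\mu Q^t\|_2\le C_t\|\mu\|_1/\sqrt n+C(t+1)^b(0.9)^t\|\mu\|_2 ,$$
where we may take $C_t\ge1$. Fix $t$ so that the last coefficient is at most $1/2$. Iterating,
$$\|\mu Q^{jt}\|_2\le2C_t\|\mu\|_1/\sqrt n+2^{-j}\|\mu\|_2 . \tag{6}$$

**Step 2: most vertices reach $A_i$ quickly.** Put $\eta=(4C_t)^{-2}$. Choose $\delta$ small enough for Lemma 7, and so that at most $\eta n/2$ vertices are irregular.

In this step, "arc" means an arc of the type of $i$. Every vertex has equal in-degree and out-degree, and has $m\ge2$ arcs of $G_0$ in each direction. By (G1), at least $|S|/4$ edges of $G_0$ leave any set $S$ with $|S|\le n/2$. So at least $|S|/8$ arcs leave $S$, and at least $|S|/8$ enter it.

Let $Y_j$ be the set of regular vertices from which $Q$ reaches $A_i$ within $j$ steps with positive probability. For all but $O(1)$ depth-1 neighbours $y$ of $K_i$, there are arcs $x\to u\to y$ in $G_0$ with $x$ regular and of depth 3. Both arcs can receive colour $i$, because $y\to u$ does not have colour $i$. There are at least $2\delta n-O(1)$ such vertices $y$, so $|Y_2|\ge\delta n$.

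Let $U$ be the set of regular vertices outside $Y_j$, and let $g$ be the number of arcs from $U$ to $Y_j$. The tail of each such arc lies in $Y_{j+1}$. For an arc of $G_1$, this is because the two rows of its site have the same support.

Call a regular vertex with an irregular neighbour a *border vertex*. Ignore the $o(n)$ border vertices within distance $3s$ of a short cycle. By Lemma 7, every other border vertex has depth at most 4 and exactly one irregular neighbour, its parent. Their descendants down to depth $s$ form disjoint trees of regular vertices. Each such tree contains a directed path on 96 vertices starting at its border vertex, and another ending there.

Suppose $|U|\le|Y_j|$. An outgoing path from a border vertex in $U$ either lies in $U$ or contains one of the $g$ arcs. So $U$ has at most $|U|/96+g+o(n)$ border vertices. Counting the arcs leaving $U$ gives
$$|U|/8\le2g+|U|/96+o(n).$$
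If $|Y_j|<|U|$, argue in the same way with incoming paths and the arcs entering $Y_j$. In both cases
$$|Y_{j+1}|\ge|Y_j|+\min(|U|,|Y_j|)/(20d)-o(n).$$

So after a number of steps independent of $L$, we have $|U|\le\eta n/2$. Hence there are $c>0$ and a multiple $t'$ of $t$, both independent of $L$, such that all but $\eta n$ rows of $Q^{t'}$ sum to at most $1-c$.

**Step 3: decay.** By (6) and Cauchy–Schwarz, $\mu Q^{jt}$ has mass at most $\|\mu\|_1/2+2^{-j}\sqrt n\|\mu\|_2$ on the exceptional rows. So $N=Q^{jt+t'}$ satisfies
$$\|\mu N\|_1\le(1-c/2)\|\mu\|_1+2^{-j}\sqrt n\|\mu\|_2 .$$
Together with (6), this verifies Lemma 3 for a large fixed $j$. Since $\|Q\|\le2d^2$, the bound extends to all powers of $Q$. ∎

### 5.4 Avoiding the obstructions

Consider a cyclic sequence of $\ell\ge2$ distinct sites joined by $\ell$ distinct edges. It supports two kinds of bad event:

* pulled arcs of a specified colour leave a specified site, follow the sequence, and return to that site;
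* pulled arcs of two specified colours leave a specified site and follow the two sides of the sequence to another specified site.

Suppose none of these events occurs. Then no pull path returns to a site that it has left, so there is no circuit. The two paths of a collision begin with different arcs, so they end outside the site of the source. Stopping at the first later site of one path that the other visits gives a bad event. So there is no collision. Lemma 8 excludes hazards.

Each sequence traces a cycle of $G$ of length at most $2\ell$ avoiding $r$. If $\ell\le L$, one of the three vertices in Lemma 8(3) is an intermediate site, so the event is impossible.

For $\ell>L$, fix a site $\sigma$, the colours, and the positions of the first and last sites relative to $\sigma$. Deleting these sites and $\sigma$ leaves at most three stretches, with at least $\ell-3$ sites in total. Sum the probabilities over all such events. By independence, each stretch contributes a power of some $Q_i$ or of its transpose. Each junction contributes a matrix bounded by $(I+dP)^3$.

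By Lemma 9, the events of length $\ell$ involving $\sigma$ therefore have total probability at most $C'\ell^2\rho_*^\ell$, with $C'$ independent of $L$.

Choose $0<\beta_*<1-\rho_*$. Use the sites as resources, and give an event of length $\ell$ the weight $(1-\beta_*)^{-\ell}\Pr(E)$. Every load is at most
$$C'\sum_{\ell>L}\ell^2\big(\rho_*/(1-\beta_*)\big)^\ell\le\beta_*$$
for large $L$. Lemmas 2 and 1 give $d$ ISTs. The only random inputs concerning $G$ were (G1), (G2) and Lemma 7, so the conclusion holds for all roots simultaneously. ∎

## 6. Completing the proof of Theorem A

By passing to subsequences, it remains to treat $d\to\infty$ with $d/n\to p\in[0,1]$.

We first bound codegrees. For $D=o(n)$, any given $j\le2D$ edges lie in $G_{n,D}$ with probability at most $(2D/n)^j$. To see this, condition on some of these edges, and let $uv$ be the next one. A graph containing $uv$ admits $(1-o(1))Dn$ switchings $\{uv,xy\}\to\{ux,vy\}$ that preserve the conditioning. Each resulting graph arises at most $D^2$ times.

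So two given vertices have $j$ common neighbours with probability at most
$$\binom nj(2D/n)^{2j}\le\big(4eD^2/(jn)\big)^j .$$
If also $D\to\infty$, a union bound shows that, for any fixed $c>0$, whp all codegrees are at most $cD$.

**Case $p=0$.** Whp $\lambda=O(\sqrt d)$ [16, 17], so Theorem B applies.

For $p>0$ we use singleton cores and a single pull, as in [1]. It suffices to find, for all $r\ne v$, a perfect matching in $G$ between the equal-sized sets
$$S=N(r)\setminus N[v],\qquad S'=N(v)\setminus N[r].$$
Indeed, $v$ then reaches each $t\in S$ through the partner of $t$, and all its paths are internally disjoint.

**Case $0<p<1$.** By [18], $G$ can be coupled so that whp it contains $G(n,p')$, for some $p'\to p$. Each vertex then has only $o(n)$ further edges. By Chernoff's bound, whp all these bipartite graphs have minimum degree $(p^2(1-p)+o(1))n$, and any two disjoint sets of size $\Omega(n)$ are joined by an edge. Hall's condition follows.

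**Case $p=1$.** The complement $H$ of $G$ is a random $D$-regular graph with $3\le D=o(n)$. We have $S=N_H(v)\setminus N_H[r]$ and $S'=N_H(r)\setminus N_H[v]$. We may assume that $D\to\infty$ or that $D$ is fixed.

If $D\to\infty$, whp all codegrees of $H$ are at most $D/4$. Then $|S|\ge3D/4-1$, and each vertex misses at most $D/4\le|S|/2$ vertices on the other side. So a perfect matching exists.

If $D$ is fixed, (G2) for $H$ shows that $H$ has at most two $r$–$v$ paths of length at most 3. Suppose $a$ of them have length at most 2. Then $|S|=D-a$, and at most $2-a<|S|$ edges between $S$ and $S'$ are missing from $G$. The complete bipartite graph splits into $|S|$ perfect matchings, so one of them lies in $G$. ∎
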